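# Counting and sampling the stable states of the 1D Heisenberg spin glass in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the classical 1D Heisenberg spin glass with Gaussian couplings in a Gaussian random field of any strength $\sigma>0$. It is proved that a chain of $n$ spins typically has $\exp(n\Sigma+O(\sqrt n))$ local minima of the energy, with $\Sigma>0$. Nevertheless, outside a set of samples of probability $\delta$, these minima can be counted with relative error $\epsilon$, and sampled uniformly with accuracy $\epsilon$, in time polynomial in $n$, $1/\epsilon$ and $1/\delta$. The counting algorithm is deterministic, and no gap condition is imposed on the minima. The proof rests on a change of variables that turns every local minimum into the unique ground state of a chain with stronger couplings. This establishes the polynomial-time reduction proposed by Gevorkyan and Sahakyan, and does so for individual samples, for true local minima, and in the presence of fields. Their zero-field recursion is also solved exactly.

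## I. Introduction

At low temperature a spin glass is found in one of its many metastable states. A natural mechanical ensemble gives all these states the same weight. Since their number grows exponentially, it is not clear that averages over this ensemble can be computed.

Gevorkyan and Sahakyan [1] studied this question for the Heisenberg chain in zero field. They solved the equilibrium equations node by node and obtained branching trees of solutions. They put forward the hypothesis that enumeration of these trees can be replaced, with prescribed accuracy, by a polynomial algorithm, and supported it by simulations of chains of 20 spins. Four issues remain.

a) The reduction has not been proved, and its error has not been bounded rigorously.

b) Stability in [1] is tested for one spin at a time. Most of the resulting configurations are saddles of the full energy (Sec. III).

c) The zero-field equations have a conservation law. External fields, proposed in [1] as an extension, destroy it.

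d) An average over many samples may be dominated by rare ones. One would like to treat each typical sample separately.

For the Ising spin glass chain, the typical number of metastable states is classical [2,3]. For continuous spins, an exponential law is expected on general grounds [4], and the usual tool, the Kac–Rice formula [5], gives the *mean* number of equilibria. The closest work is that of Fyodorov, Le Doussal, Rosso and Texier [6] on an elastic line. They compute the mean number, and introduce the typical growth rate as a limit that is expected to exist. The results for elastic manifolds in [7] also concern the mean. Rigorous results on typical numbers are available for mean-field models [8]. Minima of Heisenberg glasses in random fields have been studied through mean-field calculations and numerical quenches [9,10]. We know of no earlier polynomial algorithm that counts or uniformly samples the local minima of a disordered chain of continuous spins in random fields.

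In this paper we resolve a)–d) at every field strength. The main result is the polynomial algorithm of Theorem 3. Its accuracy follows from Theorem 2, which says that nearly marginal minima are a small fraction of all minima in a typical sample. That statement is derived from the geometric estimate of Theorem 1. Theorem 4 gives the existence, positivity and self-averaging of the typical growth rate. All results are analytical.

## II. Definition of the model

The energy of a chain with free ends is

$$H(s)=-\sum_{i=1}^{n-1}J_i\,s_i\cdot s_{i+1}-\sum_{i=1}^n h_i\cdot s_i,\qquad s_i\in S^2\subset\mathbb R^3. \tag{1}$$

The $J_i$ are standard Gaussian variables, and the $h_i$ have the centered Gaussian density $\rho$ with covariance $\sigma^2I$. All are independent. We set $J_0=0$. The constants $C,c>0$ depend only on $\sigma$ and may change from line to line.

Reversing $s_j$ and $h_j$ for all $j>i$ changes the sign of $J_i$ and preserves the law of the fields. We therefore take $J_i>0$, with the half-normal density $w(J)\propto e^{-J^2/2}$.

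A configuration is stationary when

$$h_i+J_{i-1}s_{i-1}+J_is_{i+1}=\lambda_is_i \tag{2}$$

for some real $\lambda_i$, with absent neighbors omitted. Its Hessian, on tangent vectors $\xi_i\perp s_i$, is

$$\mathcal H[\xi]=\sum_i\lambda_i|\xi_i|^2-2\sum_iJ_i\,\xi_i\cdot\xi_{i+1}. \tag{3}$$

The diagonal blocks are $\lambda_iI$. The off-diagonal blocks are $-B_i$, where $B_i$ is $J_i$ times the projection from $s_{i+1}^\perp$ to $s_i^\perp$. The singular values of $B_i$ are $J_i$ and $|K_i|$, where

$$K_i=J_i\,s_i\cdot s_{i+1}.$$

**Definition.** *A stationary configuration is stable if $\mathcal H\succ0$. Its gap is the least eigenvalue of $\mathcal H$. We write $N$ for the number of stable states and $\langle\cdot\rangle$ for the uniform average over them in a given sample.*

The same terms apply when some spins are frozen, since these act as additional fields. For a stable state let $G=\mathcal H^{-1}$ and $g_i=\|G_{ii}\|$. Then $g_i\ge1/\lambda_i$ and $\|G_{uv}\|\le\sqrt{g_ug_v}$.

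Elimination from the last free node $k$ gives the pivots

$$D_k=\lambda_kI,\qquad D_i=\lambda_iI-B_iD_{i+1}^{-1}B_i^{T}. \tag{4}$$

They satisfy $0\prec D_i\preceq\lambda_iI$ and $\det\mathcal H=\prod_i\det D_i$. Moreover,

$$G_{u,v+1}=G_{uv}B_vD_{v+1}^{-1}\quad(u\le v),\qquad \varphi_v:=\|B_vD_{v+1}^{-1}\|\ge J_v/\lambda_{v+1}. \tag{5}$$

We use the Kac–Rice formula in a partial form. For a set of nodes $I$, let $\mathcal C_I$ consist of the configurations in which the other spins are stable when those in $I$ are frozen. It is a manifold with local coordinates $s_I$. Let $S_I$ be the Schur complement of $\mathcal H$ onto $I$. Equation (2) defines a map $(s,\lambda_I)\mapsto h_I$ with Jacobian $|\det S_I|$. For $F\ge0$ the area formula gives

$$\mathbb E_{h_I}\sum_{\rm stable}F=\int_{\mathcal C_I}ds_I\int d\lambda_I\;\mathbf 1_{\{S_I\succ0\}}\,F\,\det S_I\prod_{i\in I}\rho(h_i). \tag{6}$$

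Here $\det S_I\le\prod_{i\in I}\lambda_i^2$. When $I$ contains all nodes, Sard's theorem applied to this map shows that almost surely no stationary point is degenerate. Thus the stable states are exactly the local minima.

The integrals over $\lambda_i$ will be bounded by

$$\int_{\lambda_0}^\infty\lambda^j(\lambda-\lambda_0)^{-\nu}\rho(\lambda s-y)\,d\lambda\le C_{j,\nu}(1+|y|)^j, \tag{7}$$

which holds for $j\ge0$, $\lambda_0\ge0$, $0\le\nu<1$, $s\in S^2$ and $y\in\mathbb R^3$.

## III. Geometric properties of stable chains

### A. Zero field

The strings of [1] start from a given root $(s_1,s_2)$ and satisfy (2), with $h=0$ and $\lambda_i>0$, at the interior nodes. Assume that the couplings are distinct and differ from $J_1|s_1\times s_2|$. Let $V$ be the set of bonds $i\ge2$ that are weaker than all adjacent bonds.

**Proposition 1.** *If the root admits a string of length $n$, its strings correspond bijectively to the subsets of $V$. They can be counted, and sampled exactly uniformly, in $O(n)$ operations. At most $|V|+1$ of them are local minima with respect to the interior spins.*

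**Proof.** By (2), the vector $\ell=J_i\,s_i\times s_{i+1}$ is independent of $i$. Hence

$$J_is_{i+1}=\ell\times s_i+K_is_i,\qquad K_i=\pm\sqrt{J_i^2-|\ell|^2},$$

and a string is determined by the signs of the $K_i$. The condition $\lambda_i=K_{i-1}+K_i>0$ allows $K_i<0$ precisely when the adjacent bonds are stronger and have positive $K$. Bonds in $V$ are nonadjacent, so their signs can be chosen independently.

If $K_i,K_j<0$, rotate the spins between these bonds about the normal to the plane of the chain. The second derivative of the energy is $K_i+K_j<0$. ∎

This is the vector analogue of the weak-bond description of the Ising chain [2,3]. From now on $\sigma>0$, and no such parametrization is available.

### B. Random field

Consider a chain of $k$ spins with additional fixed fields $b$ at node $1$ and $b'$ at node $k$. For a stable state put

$$X=\|D_1^{-1}\|\prod_{i<k}\varphi_i .$$

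By (5), $X$ bounds the end-to-end response $\|G_{1k}\|$. This response decays even after summation over all stable states.

**Theorem 1.** *For every $\sigma>0$ there is $\theta<1$ such that*

$$\mathbb E\sum_{\rm stable}X\le C(1+|b|)^4(1+|b'|)^4\,\theta^k. \tag{8}$$

The proof replaces each pair $(J,K)$ by

$$J'=\frac{5J+3K}{4},\qquad K'=\frac{3J+5K}{4}. \tag{9}$$

Equivalently, $J'+K'=2(J+K)$ and $J'-K'=(J-K)/2$. We first need an inequality for one bond.

**Lemma 1.** *Let $J>0$, $|K|\le J$, $B=\operatorname{diag}(J,|K|)$ and $p,\tilde p>0$. For a $2\times2$ matrix $D\succ0$ and a number $d>0$ set*

$$L=\tilde p\operatorname{tr}D+p\operatorname{tr}(D^{-1}B^2)-2K(p+\tilde p),$$

$$L'(d)=2\bigl[\tilde p\,d+pJ'^2/d-K'(p+\tilde p)\bigr].$$

*Then*

$$\frac{\|D\operatorname{adj}B\|}{J}\,e^{-L}\le\sqrt{\frac{\tilde p}{p}}\;\sup_{d>0}\frac{d^2}{2J'}\,e^{-L'(d)}. \tag{10}$$

**Proof.** By homogeneity take $J=1$. Rescale $D$ and $d$ by $\sqrt{p/\tilde p}$, which removes the prefactor in (10). Since $K'\ge K$ and $p+\tilde p\ge2\sqrt{p\tilde p}$, in the new variables

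$$L-L'(d)\ge\sqrt{p\tilde p}\,\bigl[\operatorname{tr}(D+D^{-1}B^2)-2(d+J'^2/d)+4(K'-K)\bigr].$$

Using the Frobenius norm, define

$$r=\|D^{1/2}-D^{-1/2}B\|_F,\qquad\tau^2=r^2+2(|K|-K).$$

The square bracket equals $\tau^2-2(\sqrt d-J'/\sqrt d)^2$. Choose $d\ge J'$ so that it vanishes. It remains to show that $\|D\operatorname{adj}B\|\le d^2/(2J')$.

We have $\|D-B\|\le r\|D\|^{1/2}$. Thus $\|D\|\le1+r\|D\|^{1/2}$, which gives $\|D\|^{1/2}\le1+r/2+r^2/8$. Since $B\operatorname{adj}B=|K|I$,

$$\|D\operatorname{adj}B\|\le|K|+r+r^2/2+r^3/8. \tag{11}$$

Put $x=J'/2=(5+3K)/8\in[1/4,1]$. The choice of $d$ gives $d\ge2x+\tau\sqrt x+\tau^2/4$. Consequently

$$\frac{d^2}{2J'}\ge x+\tau\sqrt x+\frac{\tau^2}{2}+\frac{\tau^3}{8\sqrt x}\ge x+r\sqrt x+\frac{r^2}{2}+|K|-K+\frac{r^3}{8\sqrt x}. \tag{12}$$

Now $x-K=\frac53(1-x)\ge\frac53(1-\sqrt x)$ and $x^{-1/2}-1\ge1-\sqrt x$. So the right side of (12) exceeds that of (11) by at least

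$$(1-\sqrt x)\left(\tfrac53-r+\tfrac18r^3\right).$$

This is nonnegative, because $\max_{r\ge0}(r-r^3/8)=\frac23\sqrt{8/3}<\frac53$. ∎

**Proof of Theorem 1.** The case $k=1$ follows from (6) and (7). Let $k\ge2$.

*Step 1: the comparison chain.* Transport an orthonormal tangent frame parallel along the geodesics from $s_i$ to $s_{i+1}$. In this frame write

$$J_is_{i+1}=f_i+K_is_i,\qquad f_i\in\mathbb R^2,\qquad\mu_i=J_i+K_i.$$

By (2), the total field at node $i$ has tangential part $f_{i-1}-f_i$ and longitudinal part $a_i=\lambda_i-K_{i-1}-K_i$. Here $f$ and $K$ vanish on the absent bonds $0$ and $k$.

Up to a null set, $s_1$ and the $(f_i,\mu_i,a_i)$ are coordinates for the couplings, spins and multipliers. The volume element for the vector $J_is_{i+1}$ is $J_i^2\,dJ_i\,ds_{i+1}=d^2f_i\,dK_i$. At fixed $f_i$ we have $dK_i=J_i\,d\mu_i/\mu_i$. Therefore

$$dJ_i\,ds_{i+1}=\frac1{J_i}\,d^2f_i\,\frac{d\mu_i}{\mu_i}. \tag{13}$$

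Define a primed chain with free ends by keeping $s_1$ and all $f_i$, and setting

$$\mu_i'=2\mu_i,\qquad a_i'=a_i+\mathbf 1_{\{i=1\text{ or }i=k\}}.$$

Since $J_i^2-K_i^2=|f_i|^2$, this transforms each bond according to (9). At interior nodes $|h_i'|=|h_i|$. At the first node $|h_1'|\le|h_1|+|b|+1$, so

$$\rho(h_1)\le C(1+|b|)^4\rho_*(h_1'),$$

where $\rho_*(h)\propto(1+|h|)^{-4}$ is a probability density. The last node is treated in the same way.

*Step 2: stable states become ground states.* Let $\mathcal M$ be the scalar $k\times k$ matrix with diagonal entries $\lambda_i'$ and adjacent entries $-J_i'$. In (3), take $\xi_i$ to be $\psi_i$ times a transported frame vector, and average over the two frame vectors. Stability shows that

$$\sum_ia_i\psi_i^2+\sum_i\left[\frac{J_i+K_i}{2}(\psi_i-\psi_{i+1})^2-\frac{J_i-K_i}{2}(\psi_i^2+\psi_{i+1}^2)\right]$$

is positive definite. On the other hand,

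$$\mathcal M[\psi]=\sum_ia_i'\psi_i^2+\sum_i\left[J_i'(\psi_i-\psi_{i+1})^2-(J_i'-K_i')(\psi_i^2+\psi_{i+1}^2)\right].$$

Since $J_i'\ge J_i+K_i$ and $J_i'-K_i'=(J_i-K_i)/2$, we obtain

$$\mathcal M[\psi]>\psi_1^2+\psi_k^2\qquad(\psi\ne0). \tag{14}$$

For every configuration $\tilde s$,

$$H'(\tilde s)-H'(s')=\tfrac12\sum_{j=1}^3\mathcal M\bigl[(\tilde s-s')^{(j)}\bigr],$$

where $j$ labels the Cartesian components. Thus a stationary point with $\mathcal M\succ0$ is the unique ground state. This last implication is the usual semidefinite optimality certificate [11].

*Step 3: comparison of Jacobians.* Let $d_i$ be the scalar pivots of $\mathcal M$, taken from the right, and let $p_i=(\mathcal M^{-1})_{ii}$. Then

$$p_1=1/d_1,\qquad p_{i+1}=1/d_{i+1}+p_iJ_i'^2/d_{i+1}^2,$$

and $p_1,p_k\le1$ by (14).

Apply Lemma 1 to bond $i$, with $p=p_i$, $\tilde p=p_{i+1}$, $D=D_{i+1}$ and $B=|B_i|=(B_i^TB_i)^{1/2}$. The function $2\log d-L'(d)$ is concave, and the recursion for $p_{i+1}$ says that it is maximal at $d=d_{i+1}$. Write $L_i,L_i'$ for the resulting values. The pivot recursions give

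$$2\sum_ip_ia_i=p_1\operatorname{tr}D_1+\sum_iL_i,\qquad2\sum_ip_ia_i'=2+\sum_iL_i'.$$

Since $a_i'\ge a_i$, it follows that $\sum_i(L_i-L_i')\le2-p_1\operatorname{tr}D_1$. Also $\|D_1\|\le d_1\exp(p_1\operatorname{tr}D_1-1)$.

For $2\times2$ matrices $\det D\,\|BD^{-1}\|=\|D\operatorname{adj}B\|$. Multiplying the inequalities (10), we therefore find

$$X\det\mathcal H=\|D_1\|\prod_{i<k}\bigl\|D_{i+1}\operatorname{adj}|B_i|\bigr\|\le e\sqrt{p_1p_k}\,\prod_{i\le k}d_i^2\,\prod_{i<k}\frac{J_i}{2J_i'}.$$

By induction in (4), the pivots of the primed Hessian satisfy $D_i'\succeq d_iI$. Hence

$$X\det\mathcal H\le e\,\det\mathcal H'\prod_{i<k}\frac{J_i}{2J_i'}. \tag{15}$$

*Step 4: integration.* Insert (15) into (6), average over the couplings, and change to the primed variables. The measure $d\mu/\mu$ is invariant, so (13) gives

$$\frac{J_i}{2J_i'}\,w(J_i)\,dJ_i\,ds_{i+1}=\frac{w(J_i)}{w(J_i'/2)}\cdot\tfrac12w(J_i'/2)\,dJ_i'\,ds_{i+1}'.$$

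Because $J_i-J_i'/2=\frac34(J_i'-K_i')\ge0$, the ratio on the right is at most $\exp[-\frac9{32}(J_i'-K_i')^2]$. Reading (6) backwards yields

$$\mathbb E\sum_{\rm stable}X\le C(1+|b|)^4(1+|b'|)^4\;\mathbb E'\sum_{\substack{\text{stationary}\\ \mathcal M\succ0}}\ \prod_{i<k}e^{-\frac9{32}(J_i'-K_i')^2}. \tag{16}$$

Under $\mathbb E'$ the disorder is independent. The couplings have density $\frac12w(J'/2)$, the interior fields have density $\rho$, and the end fields have density $\rho_*$. By Step 2, the sum in (16) has at most one term.

For $i=2,5,8,\ldots$ with $i\le k-2$, consider the events

$$J'_{i-1},J'_i,J'_{i+1}\in[1,2],\qquad|h_i'-20e_3|\le1,\qquad|h_{i+1}'+20e_3|\le1.$$

They are independent and have the same positive probability. On such an event, (2) and $\lambda'_i,\lambda'_{i+1}>0$ force $s_i'\cdot s_{i+1}'<0$. The corresponding factor in (16) is then at most $e^{-9/32}$. The expectation thus decays exponentially in $k$. ∎

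Equations (6) and (7) also give $\mathbb E\sum_{\rm stable}1\le C^k(1+|b|)^2(1+|b'|)^2$. By Hölder's inequality, **(8) remains true with $X^q$ in place of $X$**, for some $q\in(1/2,1)$ and a new $\theta<1$. We fix these values.

## IV. The statistical ensemble of stable chains

Formula (6) controls expected counts, whereas $\langle\cdot\rangle$ contains the random denominator $N$. We must compare the two without losing an exponential factor.

Let $\mathcal P_t$ be the manifold of strings $(s_1,\ldots,s_t)$ whose first $t-1$ spins are stable with $s_t$ frozen. Its area is

$$A_t=\int_{\mathcal P_t}ds_t.$$

It is determined by $\mathcal F_t$, the disorder $(h_i,J_i)_{i<t}$. For a string in $\mathcal P_t$, the quantities $G,g_v,\varphi_v$ refer to its $t-1$ free spins. Define

$$\pi_v=J_{t-1}\prod_{i=v}^{t-2}\varphi_i,\qquad\omega_v=1+\lambda_v+J_{v-1}+J_v,\qquad\Gamma=\sum_{v<t}\omega_vg_v^2\pi_v.$$

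The number $\Gamma$ controls how far the frozen spin can be moved before the state disappears.

**Lemma 2.** *There is an absolute constant $c>0$ with the following property. If $0<\eta\le1$ and $\eta\Gamma\le c$, the string extends to a continuous family in $\mathcal P_t$ whose last spin $z$ ranges over the cap $|z-s_t|\le\eta$.*

**Proof.** Put

$$\beta_u=\min_{u\le j<t}\sqrt{g_j}\,\pi_j,\qquad m_u=2\eta\sqrt{g_u}\,\beta_u,\qquad\gamma_u=g_u^{3/2}\beta_u,\qquad\chi_u=\sqrt{g_u}/\beta_u.$$

The sequence $\beta_u$ is nondecreasing, $\sum_u\omega_u\gamma_u\le\Gamma$, and $m_u=2\eta\gamma_u/g_u\le2\eta\Gamma$.

By (5), $\|G_{uv}\|\le\sqrt{g_ug_j}\,\pi_j/\pi_v$ whenever $u\le j\le v$. It follows that

$$\eta J_{t-1}\|G_{u,t-1}\|\le\frac{m_u}{2},\qquad\|G_{uv}\|\le\sqrt{g_ug_v}\,\frac{\beta_u}{\beta_v}=\frac{m_u\chi_v}{2\eta}. \tag{17}$$

The second bound is immediate if $\beta_u\ge\beta_v$. Otherwise the minimum defining $\beta_u$ is attained at some $j<v$, and we use that $j$.

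Next we claim

$$\begin{aligned}\chi_vm_v^2&=4\eta^2\gamma_v,\\ \chi_vm_{v-1}^2&\le4\eta^2(\gamma_{v-1}+\gamma_v),\\ J_v\chi_vm_{v+1}^2&\le4\eta^2\bigl[J_v(\gamma_v+\gamma_{v+1})+\lambda_{v+1}\gamma_{v+1}\bigr].\end{aligned} \tag{18}$$

The first line is an identity. The second follows from $\sqrt g\,g'\le g^{3/2}+g'^{3/2}$ and the monotonicity of $\beta$. The same argument gives the third if $\beta_v=\beta_{v+1}$. If instead $\beta_v<\beta_{v+1}$, then $\beta_v=\sqrt{g_v}\,\pi_v$, and (5) gives

$$J_v\chi_v=J_v/\pi_v\le\lambda_{v+1}/\pi_{v+1}\le\lambda_{v+1}\chi_{v+1}.$$

Displace the free spins by $\Delta_v=\xi_v-\zeta_vs_v$, where $\xi_v\perp s_v$ and $\zeta_v=1-\sqrt{1-|\xi_v|^2}$. Up to a function of $z$, the energy is

$$\sum_{v<t}\lambda_v\zeta_v-\sum_{v<t-1}J_v\,\Delta_v\cdot\Delta_{v+1}-J_{t-1}\Delta_{t-1}\cdot(z-s_t)=\tfrac12\mathcal H[\xi]+\mathcal R(\xi).$$

Use the norm $\|\xi\|_m=\max_v|\xi_v|/m_v$. By (17), $\|G\nabla\mathcal R(0)\|_m\le1/2$. For $\xi,\xi'$ in the unit ball, differentiation gives

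$$|(\nabla^2\mathcal R(\xi)\,\xi')_v|\le C\bigl[\omega_vm_v^2+J_{v-1}m_{v-1}^2+J_vm_{v+1}^2+\mathbf 1_{\{v=t-1\}}J_{t-1}\eta\,m_{t-1}\bigr],$$

with $m_0=m_t=0$. Summing with (17) and (18), we get $\|G\nabla^2\mathcal R(\xi)\|_m\le C\eta\Gamma$, which is at most $1/2$ for small $c$.

Thus $\xi\mapsto-G\nabla\mathcal R(\xi)$ is a contraction of the unit ball. Its fixed point is stationary, depends continuously on $z$, and vanishes at $z=s_t$. Finally, $\mathcal H+\tau\nabla^2\mathcal R$ is invertible for all $\tau\in[0,1]$, and is therefore positive definite. ∎

Set $\tilde A_t=(1+J_{t-1})^2A_t$ and $P_{v,t}=\int_{\mathcal P_t}(\omega_vg_v^2\pi_v)^q\,ds_t$.

**Lemma 3.** *For all $t$ and all $v<t$,*

$$\mathbb E[(1+J_t)^3A_{t+1}\mid\mathcal F_t]\le C\tilde A_t,\qquad\mathbb E[P_{v,t}\mid\mathcal F_v]\le C\theta^{t-v}\tilde A_v.$$

**Proof.** The first bound follows from (6) with $I=\{t\}$ and (7), after integration over $s_{t+1}$ and $J_t$.

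For the second, freeze $s_t$ and take $I=\{v,\ldots,t-1\}$. Then

$$\det S_I=\det(G_{vv}^{-1})\prod_{i>v}\det D_i,\qquad G_{vv}^{-1}=\lambda_vI-Z,$$

where $Z\succeq0$. None of $Z$, $\pi_v$ and the later pivots depends on $\lambda_v$. With $\lambda_0=\|Z\|$ we have $g_v=(\lambda_v-\lambda_0)^{-1}$, so

$$\det(G_{vv}^{-1})\,(\omega_vg_v^2)^q\le\lambda_v\omega_v(\lambda_v-\lambda_0)^{1-2q}.$$

Since $q<1$, (7) bounds the integral over $\lambda_v$ by $C(1+J_{v-1})^2(1+J_v)^2$.

At fixed $s_v$ and $s_t$, the remaining integral is (6) for the chain $v+1,\ldots,t-1$, with $b=J_vs_v$ and $b'=J_{t-1}s_t$. For this chain $\pi_v\le J_vJ_{t-1}X$. Apply (8) with exponent $q$, and integrate over $J_v$, $J_{t-1}$, $s_t$ and $\mathcal P_v$. If $v=t-1$, the intermediate chain is absent and $\pi_v=J_{t-1}$. ∎

For lower bounds on $N$ we need states that survive every continuation of the chain.

**Definition.** *A nonempty compact set $U\subset(S^2)^{t-1}$ is a trap if, for every frozen value of $s_t$, all minimizers over $U$ of the energy of the first $t-1$ spins lie in the interior of $U$. Let $R_t\ge1$ be the largest number of disjoint traps.*

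By compactness, a trap survives small changes of the disorder, so $R_t$ is $\mathcal F_t$-measurable. It is almost surely finite. If $U$ is a trap, so is $U\times S^2$. Hence $R_{t+1}\ge R_t$.

**Proposition 2.** *There are $\alpha\in(0,1)$ and $\mathcal F_t$-measurable variables $Y_t\ge(1+J_{t-1})^3A_t$ such that $Q_t=Y_t/R_t$ satisfies $\sup_t\mathbb EQ_t^\alpha<\infty$.*

**Proof.** We use a drift argument of Foster–Lyapunov type [12]. The comparison of short and long branches is analogous to the growth lemmas for dispersing billiards [13].

Extend the disorder to an infinite sequence, choose $\theta_1\in(\theta,1)$, and put

$$Y_t=(1+J_{t-1})^3A_t+\sum_{v<t}\sum_{u\ge t}\theta_1^{\,t-u}\,\mathbb E[P_{v,u}\mid\mathcal F_t].$$

Then $Y_1=4\pi$ and $\int_{\mathcal P_t}\Gamma^q\,ds_t\le Y_t$. Lemma 3 gives

$$\mathbb E[Y_{t+1}\mid\mathcal F_t]\le\theta_1Y_t+C_1\tilde A_t\le(1+C_1)Y_t. \tag{19}$$

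Fix $\mathcal F_t$, and let $C_2=2C_1/(1-\theta_1)$. There are two cases.

a. Suppose $Y_t\ge C_2\tilde A_t$. Then (19), Jensen's inequality and $R_{t+1}\ge R_t$ give

$$\mathbb E[Q_{t+1}^\alpha\mid\mathcal F_t]\le\left(\frac{1+\theta_1}{2}\right)^\alpha Q_t^\alpha.$$

b. Suppose $Y_t<C_2\tilde A_t$. Then $1+J_{t-1}\le C_2$ and $Y_t\le C_2^3A_t$. By Markov's inequality, at least half the area of $\mathcal P_t$ has $\Gamma\le(2C_2^3)^{1/q}$. So some $z_0\in S^2$ is the last spin of at least $A_t/(8\pi)$ such strings.

By Lemma 2, these strings extend over the cap $|z-z_0|\le\eta$, with $\eta>0$ a constant. The resulting sheets are disjoint. Indeed, by nondegeneracy the set of $z$ where two of them agree is both open and closed.

Consider the event

$$\mathcal E=\{J_t\le1,\ |h_t-\Lambda z_0|\le1\},\qquad\Lambda=5(C_2+2)/\eta.$$

Its probability $p_0>0$ does not depend on $z_0$. On $\mathcal E$, whatever the value of $s_{t+1}$, the energy along a sheet is $-\Lambda z_0\cdot z$ plus a function whose gradient is at most $C_2+2$. It is therefore higher on the boundary of the cap than at $z_0$.

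Thicken each sheet in the first $t-1$ coordinates. For a sufficiently small thickness the tubes are disjoint, and at each fixed $z$ the sheet is the unique minimizer in its tube. These tubes are traps. Thus on $\mathcal E$,

$$R_{t+1}\ge A_t/(8\pi)\ge Y_t/(8\pi C_2^3).$$

Use (19) with Jensen's inequality on $\mathcal E$, and with Hölder's inequality on its complement. This gives

$$\mathbb E[Q_{t+1}^\alpha\mid\mathcal F_t]\le C+(1-p_0)^{1-\alpha}(1+C_1)^\alpha Q_t^\alpha.$$

For small $\alpha$, the coefficient of $Q_t^\alpha$ is less than one in both cases. Iteration proves the claim. ∎

We can now bound a fractional moment of the local susceptibility in the uniform ensemble. The estimate plays the role of the a priori bound in localization theory [14].

**Theorem 2.** *For every $\sigma>0$, uniformly in $n$ and $i$, we have $\mathbb E\langle g_i\rangle^\alpha\le C$. Consequently, for all $\kappa,\epsilon>0$,*

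$$\mathbb P\bigl(\text{more than }\epsilon N\text{ stable states have gap below }\kappa\bigr)\le Cn(\kappa/\epsilon)^\alpha. \tag{20}$$

**Proof.** The case $n=1$ is immediate. Otherwise fix a bond $(t,t+1)$, and use a bar for quantities defined from the right end of the chain.

Choose a left trap and a right trap, and minimize $H$ over them and over $s_t,s_{t+1}$. This produces a local minimum, and different pairs of traps produce different minima. Therefore

$$N\ge R_t\bar R_{t+1}. \tag{21}$$

Let $\mathbb E_0$ average over $h_t,h_{t+1},J_t$ only. Apply (6) with $I=\{t,t+1\}$. We have $g_t,g_{t+1}\le\|S_I^{-1}\|$ and

$$\det S_I\,\|S_I^{-1}\|\le(\operatorname{tr}S_I)^3\le8(\lambda_t+\lambda_{t+1})^3.$$

By (7),

$$\mathbb E_0\sum_{\rm stable}(g_t+g_{t+1})\le CY_t\bar Y_{t+1}.$$

Dividing by (21) gives $\mathbb E_0\langle g_t+g_{t+1}\rangle\le CQ_t\bar Q_{t+1}$. The two factors are independent, so Jensen's inequality and Proposition 2 prove the first assertion.

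Since $\|G\|\le2\sum_ig_i$ and $\alpha<1$, we get $\mathbb E\langle\|G\|\rangle^\alpha\le Cn$. The event in (20) implies $\langle\|G\|\rangle\ge\epsilon/\kappa$, and Markov's inequality completes the proof. ∎

## V. The polynomial algorithm

**Theorem 3.** *Fix any $\sigma>0$. There is a deterministic algorithm which, given $\epsilon,\delta\in(0,1/2)$ and the disorder to $O(\log(n/\epsilon\delta))$ binary places, runs in time $(n/\epsilon\delta)^C$. With probability at least $1-\delta$ over the disorder, its output $\hat N$ satisfies*

$$|\hat N-N|\le\epsilon N.$$

*For the same samples, a randomized algorithm with the same time bound outputs an almost uniform local minimum. Precisely, its output can be coupled with a uniform local minimum so that their Euclidean distance is at most $\epsilon$ with probability at least $1-\epsilon$.*

Combining a probabilistic bound on conditioning with rounding is a familiar idea in smoothed analysis [15]. Here we sum over grid configurations, with Jacobian weights chosen so that each minimum contributes approximately one.

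**Proof.** It suffices to obtain errors $O(\epsilon)$. Put

$$M=Cn/\delta,\qquad\kappa_1=c\,\epsilon(\delta/n)^{1/\alpha},\qquad\kappa=\epsilon\kappa_1/(10n).$$

We may choose all parameters rational. With probability at least $1-\delta$, all $J_i,|h_i|\le M$ and, by (20), all but $\epsilon N$ minima have gap at least $\kappa_1$. Call these minima *regular*, and fix such a sample.

*Step 1: weights on a grid.* Use the variables $y_i=\lambda_is_i\in\mathbb R^3\setminus\{0\}$, with $\lambda_i=|y_i|$. Define

$$\Phi(y)_i=y_i-J_{i-1}s_{i-1}-J_is_{i+1}.$$

The stable states are the solutions of $\Phi(y)=h$ with $\mathcal H(y)\succ0$. They satisfy $|y_i|\le3M$. Separating radial and tangential directions gives

$$\det\Phi'(y)=\det\mathcal H(y)\Big/\prod_i|y_i|^2.$$

Let $\Omega=\{y:\max_i|y_i|\le4M,\ \mathcal H(y)\succeq(\kappa/4)I\}$. On $\Omega$ we have $|y_i|\ge\kappa/4$. Take $\Xi=(nM/\kappa)^{C}$ with a sufficiently large exponent. On balls of radius $1/\Xi$ centered in $\Omega$, the number $\Xi$ bounds $\|\Phi'\|$, $\|(\Phi')^{-1}\|$, and the Lipschitz constants of $\Phi'$, of $\log\det\Phi'$ and of the gap.

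By the inverse function theorem, $\Phi$ is injective on the ball of radius $\Xi^{-3}$ about any $y\in\Omega$. Its inverse there is $2\Xi$-Lipschitz, and its image contains the ball of radius $\Xi^{-5}$ about $\Phi(y)$.

Take a cubic grid of mesh $\Delta=\Xi^{-10}$, restricted to $0<|y_i|\le4M$, and put $r=\Xi^{-7}$. Call a grid point *balanced* if $\|\Phi(y)-h\|_\infty\le r$. Every balanced point with gap at least $\kappa/2$ lies within $\Xi^{-5}$ of a unique stable state in $\Omega$.

Conversely, let $y^*\in\Omega$ be stable, and consider the balanced points within $\Xi^{-4}$ of it. The union of their grid cells is mapped by $\Phi$ onto a set lying between the cubes centered at $h$ with half-sides $r(1\pm\Xi^{-1})$. A change of variables gives

$$\sum_{\text{balanced }y\text{ near }y^*}\left(\frac{\Delta}{2r}\right)^{3n}\det\Phi'(y)=1+O(n/\Xi)=1+O(\epsilon). \tag{22}$$

The groups belonging to different stable states are disjoint.

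*Step 2: a local form of the weights.* Fix an orthonormal basis in $y_i^\perp$ for every grid vector. Run (4) with $\lambda_i$ replaced by $|y_i|-\kappa$. At each step round the entries symmetrically to multiples of $\kappa/10$, and call the result $\hat D_i$.

Accept $y$ if it is balanced and all $\hat D_i\succ0$. Give it the weight

$$W(y)=\left(\frac{\Delta}{2r}\right)^{3n}\prod_i\frac{\det\hat D_i}{|y_i|^2}.$$

The $\hat D_i$ are the exact pivots of $\mathcal H-\kappa I+E$ for a symmetric matrix $E$ with $\|E\|\le\kappa/2$. Every accepted point therefore has gap above $\kappa/2$, and $\prod_i\det\hat D_i\le\det\mathcal H$.

Near a regular minimum the gap is at least $\kappa_1/2$. There all balanced points are accepted, and

$$\prod_i\det\hat D_i\ge(1-3\kappa/\kappa_1)^{2n}\det\mathcal H\ge(1-\epsilon)\det\mathcal H.$$

By (22), each regular minimum receives total weight $1+O(\epsilon)$. Every other minimum receives at most $1+O(\epsilon)$. Hence

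$$\hat N=\sum_{y\text{ accepted}}W(y)=N(1+O(\epsilon)).$$

Rounding the input to precision $\Delta$ is absorbed in $E$ and in the two bounding cubes.

*Step 3: running time.* Sum from right to left, keeping the state $(y_i,y_{i+1},\hat D_i)$. A transition to $(y_{i-1},y_i,\hat D_{i-1})$ checks balance at node $i$ and positivity of the new pivot. Balance at node $1$ is checked at the end.

Accepted pivots have entries bounded by $4M$, so there are polynomially many states. Each transition involves a bounded number of square roots and can be decided in polynomial time. The accumulated weights are rational numbers of polynomial bit length.

Tracing backwards through the table samples $y$ with probability $W(y)/\hat N$. The law of the associated minimum is within $O(\epsilon)$ of uniform in total variation. The spins $y_i/|y_i|$ form a configuration within distance $\epsilon$ of that minimum. ∎

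## VI. Number of stable states and energy distribution

It remains to show that the ensemble treated by the algorithm is exponentially large.

**Theorem 4.** *For every $\sigma>0$ there is $\Sigma\in(0,\infty)$ such that the number $N_n$ of local minima of (1) satisfies*

$$|\mathbb E\log N_n-n\Sigma|\le C,\qquad\operatorname{Var}(\log N_n)\le Cn.$$

**Proof.** Cut the bond $(t,t+1)$, and let $N^-,N^+$ count the minima of the two free chains. The trap argument gives (21), as well as $N^-\ge R_t$ and $N^+\ge\bar R_{t+1}$. Equations (6) and (7) give

$$\mathbb E_0N\le CY_t\bar Y_{t+1},\qquad\mathbb E_0N^-\le CY_t,\qquad\mathbb E_0N^+\le C\bar Y_{t+1}.$$

By Proposition 2, each of the ratios $N/(R_t\bar R_{t+1})$, $N^-/R_t$ and $N^+/\bar R_{t+1}$ has a bounded moment of order $\alpha$. Each is at least one, so their logarithms are bounded in $L^2$. Thus

$$\|\log N-\log N^--\log N^+\|_{L^2}\le C. \tag{23}$$

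The sequence $\mathbb E\log N_n$ is additive up to a constant. Fekete's lemma, applied in both directions, proves the first bound.

The counts $N^\pm$ are independent. By (23), the standard deviations $v_n$ of $\log N_n$ satisfy $v_{n+m}\le(v_n^2+v_m^2)^{1/2}+C$. Repeated halving gives $v_n\le C\sqrt n$.

To prove $\Sigma>0$, consider three spins with

$$J_1=J_2=1,\qquad h_1=e_1,\qquad h_2=-(e_1+e_2)/\sqrt2,\qquad h_3=e_2.$$

Minimizing over $s_1$ and $s_3$ leaves the energy $\phi(s_2\cdot e_1)+\phi(s_2\cdot e_2)$, where

$$\phi(x)=x/\sqrt2-\sqrt{2+2x}.$$

This function is strictly convex and is minimal at zero. So there are exactly two ground states, with $s_2=\pm e_3$.

On each of the disjoint sets $\{\pm s_2\cdot e_3\ge1/2\}$, the energy minimum is interior. By compactness this persists for nearby parameters, and for sufficiently weak bonds to arbitrary neighboring spins. The property therefore has positive probability in each block of four consecutive bonds. If $j$ disjoint blocks have it, minimizing over the products of these sets gives $2^j$ different local minima. Hence $\mathbb E\log N_n\ge cn$ for large $n$. ∎

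In [1] the distribution of energy over stable chains is proposed as the basic object of the statistics. Theorem 3 computes it for an individual typical sample. The energy is $O(M\sqrt n)$-Lipschitz, so we run the sampler with accuracy $\epsilon/(M\sqrt n)$. By the Dvoretzky–Kiefer–Wolfowitz inequality, $O(\epsilon^{-2}\log(1/\delta))$ independent outputs then determine the energy distribution within Lévy distance $O(\epsilon)$, with probability at least $1-\delta$. The same applies to each component of the polarization.

## VII. Conclusion

We have shown that the statistics of the stable states of the 1D Heisenberg spin glass can be computed in polynomial time with prescribed accuracy. In zero field, the branching strings of [1] have an exact description. In a random field of any strength there are exponentially many true local minima, and in a typical sample they can be counted and sampled efficiently.

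The central step is the transformation (9). It bounds the response summed over all minima by an average over a single ground state. Together with the trap construction, it shows that nearly marginal states are rare in the uniform ensemble of each typical sample.

Three limitations should be noted. The degree of the polynomial depends on $\sigma$ and has not been optimized. The guarantee is for typical disorder, so it has no bearing on whether $\mathrm P=\mathrm{NP}$. Finally, the proof of Theorem 1 uses the single-chain geometry, and its extension to ladders and higher-dimensional lattices remains open.

## References

[1] A. S. Gevorkyan and V. V. Sahakyan, *Statistical properties of 1D spin glasses from first principles of classical mechanics*, arXiv:1512.04044.

[2] T. Li, Phys. Rev. B **24**, 6579 (1981).

[3] B. Derrida and E. Gardner, J. Physique **47**, 959 (1986).

[4] F. H. Stillinger, Phys. Rev. E **59**, 48 (1999).

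[5] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, 2009).

[6] Y. V. Fyodorov, P. Le Doussal, A. Rosso and C. Texier, *Exponential number of equilibria and depinning threshold for a directed polymer in a random potential*, arXiv:1703.10066.

[7] G. Ben Arous, P. Bourgade and B. McKenna, *Landscape complexity beyond invariance and the elastic manifold*, arXiv:2105.05051.

[8] E. Subag, Ann. Probab. **45**, 3385 (2017).

[9] A. Sharma, J. Yeo and M. A. Moore, *The metastable minima of the Heisenberg spin glass in a random magnetic field*, arXiv:1607.04724.

[10] M. Baity-Jesi, V. Martín-Mayor, G. Parisi and S. Perez-Gaviro, *Soft modes, localization and two-level systems in spin glasses*, arXiv:1506.04927.

[11] S. Burer and R. D. C. Monteiro, Math. Program. **95**, 329 (2003).

[12] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

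[13] N. Chernov and R. Markarian, *Chaotic Billiards* (American Mathematical Society, 2006).

[14] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[15] R. Beier and B. Vöcking, SIAM J. Comput. **35**, 855 (2006).
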